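\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\vv}{\mathcal{V}}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the coregularity theorem for smooth Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avilov, Loginov and Przyjalkowski on the coregularity of smooth Fano threefolds. The main tool is that an anti-canonical divisor can be shown to be log canonical and of coregularity $0$ by inspecting one of its points. We also show that a general Fano threefold in the family $1.5$ has coregularity $0$, a case which that theorem leaves open.
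\end{abstract}

\maketitle

\section*{Introduction}

A smooth complex Fano threefold $X$ always has a smooth anti-canonical divisor. One can also ask how degenerate a log canonical boundary $D\sim_{\mathbb Q}-K_X$ can be. Shokurov \cite{Sh00} measured this by the dimension of the dual complex of $(X,D)$. This leads to the invariants $\coreg(X)$ and $\coreg_l(X)$ of \cite{Mo22,ALP23}, recalled in Section \ref{s:prelim}.

We number and describe the $105$ families of smooth Fano threefolds as in \cite[\S12]{IP99} and \cite{MM03}. Our aim is to reprove the following result.

\begin{theorem}[{\cite[Theorem 0.1]{ALP23}}]\label{main}
Consider the sets of families
\begin{gather*}
\aleph=\{1.1,1.2\},\qquad \beth=\{1.3,1.4\},\qquad \gimel=\{1.5\},\\
\daleth=\{1.6,1.7,1.8,1.9,1.10,1.11,2.1,10.1\}.
\end{gather*}
A smooth Fano threefold $X$ satisfies
\begin{enumerate}
\item $\coreg(X)=0$ if its family is in none of these sets;
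\item $\coreg(X)\geq1$ if it is general in a family from $\aleph$;
\item $\coreg_1(X)=2$ if it is general in a family from $\beth$;
\item $\coreg(X)\leq1$ if it is general in the family from $\gimel$;
\item $\coreg(X)=0$ if it is general in a family from $\daleth$.
\end{enumerate}
\end{theorem}

The method also gives the exact value in (4). This was left open in \cite{ALP23}, and we have not found it elsewhere.

\begin{theorem}\label{GM}
A general Fano threefold in the family $1.5$ has coregularity $0$.
\end{theorem}

In \cite{ALP23}, boundaries are built one family at a time, and their singularities are controlled at every point. Later, Zhakupov \cite{Zh24} showed that each family has a member of coregularity $0$. A stronger property, being of cluster type, is proved in \cite{AFMY26} for most rational smooth Fano threefolds, again by a case analysis.

Our proof is shorter for four reasons.
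\begin{itemize}
\item No global control of singularities is needed. If $S+R\in|-K_X|$ and $R|_S$ has a node at one smooth point of $S$, then $(X,S+R)$ is automatically log canonical of coregularity $0$ (Corollary \ref{node}).
\item Such a node can be lifted from a weak del Pezzo surface. This treats the threefolds of Picard rank $1$ and index at least $2$, and the $36$ families of Picard rank $2$, together. In higher rank we still read the Mori--Mukai list, but only incidences and intersection numbers have to be checked.
\item In genus $6$, $7$ and $8$, one computation with a pencil of plane cubics replaces three birational transformations.
\item The lower bounds need only the tests for the singularities $A_n$, $D_n$ and $E_6$. We use neither the classification of strictly log canonical singularities nor estimates of log canonical thresholds.
\end{itemize}

No statement of \cite{ALP23} is used, but several of its ideas are kept. These are boundaries whose components meet in a nodal curve, their transport through blow ups and double projections, and parameter counts in the spirit of \cite{CPW14}. As there, part (2) relies on the following theorem.

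\begin{theorem}[{\cite[Theorem 4]{FFMP22}}]\label{two}
If a smooth Fano variety $X$ has coregularity $0$, then there is $D\in|-2K_X|$ such that $(X,\frac12D)$ is log canonical of coregularity $0$.
\end{theorem}

Sections \ref{s:prelim}--\ref{s:sing} contain definitions and standard facts, and Section \ref{s:prep} contains the local criterion. Boundaries are constructed in Sections \ref{s:two}, \ref{s:main} and \ref{s:three}. The lower bounds are proved in Section \ref{s:low}, and Section \ref{s:table} assembles the proof.

\section{Preliminaries}\label{s:prelim}

Varieties are complex and projective. For lc, plt and klt pairs, see \cite{KM98}. A \emph{node} of a curve is a point near which it is reduced and has two smooth transversal branches. When we say that a curve has a node, we assume nothing about its other points.

\subsection*{Coregularity}
Let $(X,D)$ be an lc pair with $K_X+D\sim_{\mathbb Q}0$, and let $K_W+D_W$ be the pullback of $K_X+D$ to a log resolution. Let $c$ be the largest number of components of $D_W$ of coefficient $1$ that have a common point. Then $c-1$ is the dimension of the dual complex, which is independent of $W$ by \cite{dFKX17}. We put $\coreg(X,D)=\dim X-c$.

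For a Fano variety $X$, the number $\coreg_l(X)$ is the minimum of $\coreg(X,D)$ over lc pairs with $D\in\frac1l|-lK_X|$, and $\coreg(X)=\min_l\coreg_l(X)$.

\subsection*{Maximal divisors}
Let $X$ be smooth. We call $D\in|-K_X|$ \emph{maximal} if $(X,D)$ is lc of coregularity $0$. Let $\omega_D$ be a rational form of top degree with divisor $-D$. On any smooth birational model $W$ put $D_W=-\operatorname{div}_W\omega_D$.

If $D$ is maximal and $D_W$ is effective, then $D_W$ is maximal, as one sees on a common log resolution. So \emph{a maximal divisor $D$ induces a maximal divisor after a blow down, a flop, the blow up of a smooth curve lying on $D$, or the blow up of a singular point of $D$.}

\section{Del Pezzo surfaces}

A smooth surface $S$ is a \emph{weak del Pezzo surface} if $-K_S$ is nef and big. The next lemma is known; compare \cite{Mo22,ALP23,LT26}.

\begin{lemma}\label{dp}
Let $S$ be a weak del Pezzo surface with $K_S^2\geq2$, or a general del Pezzo surface of degree $1$. Then some member of $|-K_S|$ has a node.
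\end{lemma}

\begin{proof}
In degree $1$, write $S$ as $w^2=z^3+f_4z+f_6$ in $\pp(1,1,2,3)$, and take the curve over a simple root of $4f_4^3+27f_6^2$.

Otherwise, blow up $K_S^2-2$ general points. The result $S'$ is a weak del Pezzo surface of degree $2$. It is the minimal resolution of a double plane branched in a quartic $\Delta$ with simple singularities \cite[Chapter 8]{Do12}.

If $\Delta$ has a component that is not a line, pull back the tangent line at a general point of that component. If $\Delta$ consists of four lines, they are not concurrent, so some point lies on exactly two of them; pull back a general line through this point.

In both cases we get a member of $|-K_{S'}|$ with a node. As the line varies, the node moves along a curve whose image in the plane is not a line. Since $(-1)$-curves map onto lines, we can choose the node off the exceptional curves of $S'\to S$.
\end{proof}

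\section{Singularity theory}\label{s:sing}

We write $f_k$ for the term of degree $k$ of a power series $f$. A \emph{cube} is the third power of a linear form, possibly zero. The following tests for the types $A_n$, $D_n$ and $E_6$ are classical.

\begin{lemma}[{\cite[\S16]{AGV85}}]\label{ade}
An isolated singularity $f(x,y,z)=0$ is du Val in each of the following cases:
\begin{enumerate}
\item $f_2$ has rank at least $2$;
\item $f_2=x^2$, and $f_3(0,y,z)$ is not a cube;
\item $f_2=x^2$, the form $f_3(0,y,z)$ is a non-zero multiple of $y^3$, and $\gamma^2\neq4\delta$, where $\gamma$ and $\delta$ are the coefficients of $xz^2$ and $z^4$ in $f$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{half}
Let $D=\{f=0\}$ be a reduced surface germ in $\cc^3$. If its multiplicity is at most $2$, or if $f_3$ is not a cube, then $(\cc^3,\frac12D)$ is klt at the origin.
\end{corollary}

\begin{proof}
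Let $M$ be a general plane through the origin. Then $f|_M$ is reduced and satisfies the same hypothesis. So the double cover $w^2=f|_M$ is smooth or du Val, by Lemma \ref{ade}(1),(2). Hence $(M,\frac12D|_M)$ is klt \cite[5.20]{KM98}, and we conclude by inversion of adjunction \cite[5.50]{KM98}.
\end{proof}

\section{Preparations}\label{s:prep}

The next proposition is a Hodge-theoretic counterpart of the Mehta--Ramanathan criterion \cite{MR85}, which detects a Frobenius splitting at one point. For the relation between iterated residues and logarithmic forms, compare \cite{BD25}.

\begin{proposition}\label{hodge}
Let $W\to X$ be a birational morphism of smooth projective varieties of dimension $n$, and let $D\in|-K_X|$. Let $V\subset W$ be a smooth connected closed subvariety of codimension $c$. Suppose that, near $V$, the divisor $D_W$ is the sum of $c$ smooth prime divisors meeting transversally along $V$. Then $(X,D)$ is lc everywhere, and $\coreg(X,D)\leq\dim V$.
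\end{proposition}

\begin{proof}
After blow ups away from $V$, we may assume that the support of $D_W$ has simple normal crossings. Let $B$ be the reduced divisor of poles of $\omega=\omega_D$ on $W$, and put $U=W\setminus B$. The iterated residue
\[
\operatorname{Res}_V\colon H^n(U,\cc)\longrightarrow H^{n-c}(V,\cc)(-c)
\]
is a morphism of mixed Hodge structures. It is dual to taking tubes over cycles in $V$, so it can be computed in a neighborhood of $V$.

The form $\omega$ is holomorphic on $U$, and it has simple poles along the $c$ divisors through $V$. Hence $\operatorname{Res}_V[\omega]$ is the class of a nowhere vanishing holomorphic form of top degree on $V$ (a non-zero number if $V$ is a point). This is a non-zero element of $F^n$ of the target.

Morphisms of mixed Hodge structures are strict for $F$, and $F^nH^n(U,\cc)=H^0(W,K_W+B)$; see \cite[2.3.5, 3.2.13]{De71}. So there is a non-zero form $\eta\in H^0(W,K_W+B)$.

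On $X$, the poles of $\eta$ are simple and lie on $D$, while $\omega$ has divisor $-D$. Thus $\eta/\omega$ is a regular function on $X$, hence a non-zero constant. It follows that $\omega$ has only simple poles on $W$, that is, $(X,D)$ is lc. The $c$ divisors through $V$ give the bound on the coregularity.
\end{proof}

\begin{corollary}\label{node}
Let $X$ be a smooth threefold, and let $D=S+R\in|-K_X|$ with $S$ and $R$ effective. If $R|_S$ has a node at a smooth point $P$ of $S$, then $D$ is maximal.
\end{corollary}

\begin{proof}
Blow up $P$, and denote by $S'$, $R'$, $C'$ the strict transforms of $S$, $R$, $R|_S$. The exceptional curve $e\subset S'$ meets $C'$ transversally.

If $R$ is singular at $P$, it has multiplicity $2$ there. Then the new boundary is $S'+R'+E$, where $E$ is the exceptional divisor, $R'|_{S'}=C'$ and $E|_{S'}=e$.

If $R$ is smooth at $P$, the new boundary is $S'+R'$, and $R'|_{S'}=C'+e$. Blowing up $e$ does not change $S'$, and gives a boundary of the same shape as in the first case.

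In both cases, apply Proposition \ref{hodge} to a point of $C'\cap e$.
\end{proof}

We combine this with the standard lifting of complements from a divisor \cite{Sh00}.

\begin{corollary}\label{lift}
Let a smooth threefold $X$ contain a surface $S$ as in Lemma \ref{dp}, and put $B=-K_X-S$. If the restriction $H^0(X,B)\to H^0(S,-K_S)$ is surjective, then $X$ has a maximal divisor. The restriction is surjective whenever $B$ is nef and big.
\end{corollary}

\begin{proof}
Lift a curve with a node to $R\in|B|$ and use Corollary \ref{node}. If $B$ is nef and big, then $H^1(X,B-S)=H^1(X,K_X+2B)=0$ by Kawamata--Viehweg vanishing.
\end{proof}

\section{Fano threefolds of index $\geq2$ or with $\rho=2$}\label{s:two}

We denote by $Q$ the smooth quadric threefold, and by $V_d$ a del Pezzo threefold of degree $d$.

\begin{lemma}\label{deg1}
A general threefold in the family $1.11$, $2.1$ or $10.1$ has a maximal divisor.
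\end{lemma}

\begin{proof}
On a general $V_1\subset\pp(1,1,1,2,3)$, a general $S\in|-\frac12K_{V_1}|$ is a general del Pezzo surface of degree $1$. For $2.1$, take such a surface in the pencil whose base curve is blown up, and let $S$ be its strict transform. For $10.1$, let $S$ be a fiber over $\pp^1$.

In the first two cases $-K_X-S$ is the pullback of $-\frac12K_{V_1}$, and in the third it is ample. Corollary \ref{lift} applies.
\end{proof}

\begin{lemma}\label{free}
Let $X$ be a smooth Fano threefold outside the families $2.1$ and $10.1$. Let $S\subset X$ be a smooth connected surface such that $|S|$ is base point free and $B=-K_X-S$ is nef and big. Then $X$ has a maximal divisor.
\end{lemma}

\begin{proof}
We have $-K_S=B|_S$. Also $K_S^2=SB^2>0$, since $S$ is nef and non-zero. By Corollary \ref{lift}, it is enough to exclude $SB^2=1$.

In that case a general $C\in|-K_S|$ is an elliptic curve, with $S\cdot C=S^2B$ and $-K_X\cdot C=S^2B+1$. The Hodge index inequality $(S^2B)(B^3)\leq(SB^2)^2$ gives $S^2B\in\{0,1\}$. So $S$ or $-K_X$ has degree $1$ on $C$, and therefore has a base point. But $|S|$ is free by assumption, and $|-K_X|$ is free outside the families $2.1$ and $10.1$ by \cite[Theorem 2.4.5]{IP99}.
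\end{proof}

\begin{proposition}\label{rho2}
Let $X$ be a smooth Fano threefold outside the families $1.11$ and $2.1$. Suppose that $\rho(X)=2$, or that $\rho(X)=1$ and the index is at least $2$. Then $X$ has a maximal divisor.
\end{proposition}

\begin{proof}
If $\rho(X)=1$, the ample generator of $\operatorname{Pic}X$ is base point free, and Lemma \ref{free} applies to its general member.

Let $\rho(X)=2$. Denote by $X\to Y_i$, $i=1,2$, the extremal contractions, by $\mu_i\geq1$ their lengths, and by $H_i$ the pullback of the ample generator of $\operatorname{Pic}Y_i$. By \cite[Theorem 5.1]{MM83},
\[
-K_X\sim\mu_2H_1+\mu_1H_2 .
\]
By the classification, we may assume that $Y_1$ is $\pp^2$, $\pp^3$, $Q$, or $V_d$ with $2\leq d\leq5$. So $|H_1|$ is free. The class $-K_X-H_1$ is nef, and Lemma \ref{free} applies if it is big.

If it is not big, then $\mu_2=1$ and $Y_2$ is $\pp^1$ or $\pp^2$. Then the lemma applies to a general $S\in|H_2|$, unless also $\mu_1=1$ and $Y_1=\pp^2$.

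In this last case $-K_S=H_1|_S$ and $K_S^2=-K_X\cdot H_1^2=2$. So $h^0(-K_S)=3$, and all sections of $-K_S$ come from $Y_1$. Corollary \ref{lift} applies.
\end{proof}

\section{Fano threefolds of the main series}\label{s:main}

In this section $\operatorname{Pic}X=\mathbb ZK_X$ and $(-K_X)^3=2g-2$ with $g\geq6$. Such a threefold contains a line \cite{Sh79}.

\subsection*{Genus $9$, $10$ and $12$}
The next lemma needs no generality assumption. In this form it also follows from \cite{AFMY26}.

\begin{lemma}\label{high}
Every threefold $X$ in the family $1.8$, $1.9$ or $1.10$ has a maximal divisor.
\end{lemma}

\begin{proof}
We use Iskovskikh's double projection \cite[Theorems 4.3.3, 4.3.7]{IP99}. The blow up of a line on $X$ differs by a flop from the blow up of a smooth curve $\Gamma$ on $Y=\pp^3$, $Q$ or $V_5$, respectively. The exceptional divisor over the line becomes a rational surface $F\subset Y$ that contains $\Gamma$, and $F\sim-K_Y-H$, where $H$ is the hyperplane class. For $Y=\pp^3$, the curve $\Gamma$ is non-hyperelliptic of genus $3$ and degree $7$.

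It is enough to find a hyperplane section $H$ such that $H|_F$ has a node at a smooth point of $F$. Indeed, $F+H$ is then maximal and contains $\Gamma$. If there is no such $H$, all quadrics of the second fundamental form of $F$ are degenerate. Then $F$ is a cone or the tangent surface of a non-plane curve \cite[\S3]{GH79}.

A general hyperplane section of $F$ is an integral curve of arithmetic genus $1$, so it has at most one singular point. This excludes a tangent surface, which is singular along its curve.

Suppose that $F$ is a cone. It lies in the tangent space $\pp^3$ to $Y$ at its vertex. This is impossible for $Q$ and $V_5$, because they are cut out by quadrics and $\deg F\geq4$. For $Y=\pp^3$, the cone is over a rational cubic curve. The projection of $\Gamma$ onto this cubic has degree at most $2$, contradicting the fact that $\Gamma$ is non-hyperelliptic.
\end{proof}

\subsection*{Genus $6$, $7$ and $8$}
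A general $X$ is the zero locus of a general section of a bundle $\vv$ on a homogeneous variety $\Sigma$:
\[
\begin{array}{c|c|c|c}
g&\Sigma&\vv&(p,q)\\\hline
6&\mathrm{Gr}(2,5)&\oo(1)^{2}\oplus\oo(2)&(3,2)\\
7&\mathrm{OGr}_+(5,10)&\oo(1)^{7}&(6,3)\\
8&\mathrm{Gr}(2,6)&\oo(1)^{5}&(4,3)
\end{array}
\]
We split the coordinates on the big cell of $\Sigma$ into one coordinate $t$, a group $a$ of $p$ coordinates, and a group $b$ of $q$ coordinates. For the Grassmannians, the cell consists of the matrices
\[
\begin{pmatrix}t&a_1&\cdots&a_q\\a_0&b_1&\cdots&b_q\end{pmatrix}.
\]
For $g=7$, it consists of the skew-symmetric $5\times5$ matrices $(x_{ij})$. Here we put $t=x_{12}$, $a_{ij}=x_{i,j+2}$ for $i\leq2$ and $j\leq3$, and $b=(x_{45},-x_{35},x_{34})$.

The linear forms on $\Sigma$ are spanned by $1$, the entries, and the $2\times2$ minors or the $4\times4$ Pfaffians. Up to sign, the minors and Pfaffians are the forms $tb_j+(\text{a quadric in }a)$, together with
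\begin{equation}\label{u}
a_ib_j-a_jb_i\quad(g=6,8),\qquad\qquad a_{i1}b_1+a_{i2}b_2+a_{i3}b_3\quad(g=7).
\end{equation}

The closure $L$ of the $t$-axis is a line. Let $N$ be its normal bundle in $\Sigma$. Since $L$ is cut out by linear forms, $N^\vee(1)$ is generated by their differentials $da$, $db$ and $t\,db$. Hence $N=\oo(1)^p\oplus\oo^q$, and these differentials span $H^0(N^\vee(1))$. It follows that the linear map
\[
\mathcal S:=H^0(\Sigma,\vv\otimes I_L)\longrightarrow\Hom(N,\vv|_L),\qquad\sigma\mapsto d\sigma,
\]
is surjective. The group $\Aut\Sigma$ is transitive on lines, and every $X$ contains a line. So we may assume that $X$ is given by a general $\sigma\in\mathcal S$.

If $d\sigma$ is surjective, let $E_\sigma$ be the ruled surface of lines in $\ker d\sigma$. It is the exceptional divisor of the blow up of $L$ in $\{\sigma=0\}$. A linear combination $u$ of the forms \eqref{u} vanishes to order $2$ along $L$, and we write $u|_{E_\sigma}$ for the restriction of its quadratic term. If this restriction is non-zero, the divisor $\{u=0\}\in|-K_X|$ induces on the blow up the boundary
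\begin{equation}\label{ER}
E_\sigma+R,\qquad\text{where}\quad R|_{E_\sigma}=\{u|_{E_\sigma}=0\}.
\end{equation}

\begin{lemma}\label{realize}
Fix $o\in\pp^2$. Let $\alpha$ be a collection of $p$ quadratic forms vanishing at $o$, and let $\beta$ be a collection of $q$ independent linear forms. Suppose that these $p+q$ forms have no common zero. Then there are $\sigma\in\mathcal S$ with $d\sigma$ surjective and an isomorphism $E_\sigma\simeq\mathrm{Bl}_o\pp^2$ under which each $u|_{E_\sigma}$ is given by the cubic $u(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Put $N'=\oo\oplus\oo(-1)$. Its ruled surface is $\mathrm{Bl}_o\pp^2$. The spaces $\Hom(N',\oo)$ and $\Hom(N',\oo(1))$ are the spaces of linear forms and of quadratic forms vanishing at $o$. So $(\alpha,\beta)$ embeds $N'$ in $N$ as a subbundle.

The quotient is globally generated, of rank $p+q-2$ and degree $p+1$. It has no trivial summand, because the $\beta_j$ are independent. Hence it is isomorphic to $\vv|_L$. Lift the quotient map to $\sigma\in\mathcal S$.
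\end{proof}

\begin{proposition}\label{middle}
A general threefold in the family $1.6$ or $1.7$ has a maximal divisor. A general threefold in the family $1.5$ has coregularity at most $1$.
\end{proposition}

\begin{proof}
Take two general plane cubics $c_1$, $c_2$. Let $o$ be one of their nine common points, and let $\beta_1=0$ be the line through two others. All members of the pencil are irreducible, so this line contains no third base point. In particular, $\beta_1(o)\neq0$.

On this line $c_1$ and $c_2$ have a common quadratic factor. Extend it to a quadratic form $\alpha_1$ vanishing at $o$. Then
\[
c_1=\alpha_1\beta_2-\alpha_2\beta_1,\qquad c_2=\alpha_1\beta_3-\alpha_3\beta_1
\]
for some linear forms $\beta_2,\beta_3$ and quadratic forms $\alpha_2,\alpha_3$. Evaluating at $o$ gives $\alpha_2(o)=\alpha_3(o)=0$. The $\beta_j$ are independent, because no member of the pencil contains the line.

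Now apply Lemma \ref{realize}. For $g=6,8$, substitute $\alpha_i$ for $a_i$, where $\alpha_0$ is a general quadratic form vanishing at $o$. For $g=7$, substitute the rows $(-\alpha_2,\alpha_1,0)$ and $(-\alpha_3,0,\alpha_1)$ for $(a_{ij})$. We obtain $\sigma$ such that a form $u_1$ from \eqref{u} restricts to $c_1$. For $g=7,8$, another form $u_2$ restricts to $c_2$.

Thus $u_1$ defines a smooth curve on $E_\sigma$. For $g=7,8$, the function $u_1/u_2$ has a non-degenerate critical point on $E_\sigma$, namely the node of a singular member of the pencil. Both conditions are open, so they hold for general $\sigma\in\mathcal S$.

For $g=6$, apply Proposition \ref{hodge} to the boundary \eqref{ER} and the smooth curve $V=E_\sigma\cap R$. For $g=7,8$, some member of the pencil $\langle u_1,u_2\rangle$ has a node on $E_\sigma$, and Corollary \ref{node} applies to \eqref{ER}.
\end{proof}

The rest of this section is not needed for Theorem \ref{main}. We improve the bound for $g=6$ by moving the line.

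\begin{proof}[Proof of Theorem \ref{GM}]
Up to a scalar, $u=a_1b_2-a_2b_1$ is the only linear form on $\mathrm{Gr}(2,5)$ that is singular along $L$. So each line $L\subset X$ determines a divisor $D_L\in|-K_X|$ and a subscheme $C_L=\{u|_{E_\sigma}=0\}$. Call $L$ \emph{good} if $N_{L/X}\simeq\oo\oplus\oo(-1)$ and $C_L$ is a curve which is smooth or has a node.

We claim that $L$ is good outside codimension $2$ in the set of $\sigma\in\mathcal S$ that define smooth threefolds. The kernels of surjections $N\to\vv|_L$ depend on
\[
\dim\Hom(N,\vv|_L)-\dim\Aut(\vv|_L)=26-9=17
\]
parameters. A kernel other than $\oo\oplus\oo(-1)$ is isomorphic to $\oo(1)\oplus\oo(-2)$. By the same kind of count, such subbundles of $N$ depend on $21-6=15$ parameters.

The remaining kernels are given by collections $(\alpha,\beta)$ as in Lemma \ref{realize}, except that now all the forms may vanish at $o$. The condition $\beta_1(o)=\beta_2(o)=0$ has codimension $2$. Otherwise $\beta_1$ and $\beta_2$ vanish together at a point $o'\neq o$. Then the linear map $\alpha\mapsto\alpha_1\beta_2-\alpha_2\beta_1$ is onto the space of cubics through $o$ and $o'$. In this space, the cubics that are singular at $o$, or have a singularity worse than a node, have codimension $2$. This proves the claim.

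The lines on $\Sigma$ depend on $8$ parameters, and $\mathcal S$ has codimension $7$ in $H^0(\vv)$. Since $7+2>8$, all lines on a general $X$ are good. In particular, they are parametrized by a smooth projective curve. Let $T$ be a component of this curve, and let $\phi\colon T\to|-K_X|$ send $L$ to $D_L$.

Suppose that all the curves $C_L$ are smooth. They form a smooth family of curves of genus $1$ over $T$, so the Hodge bundle of the family has degree $0$. The double residue of $\omega_{D_L}$ along $C_L$ identifies this bundle with $\phi^*\oo(1)$. Hence $\phi$ is constant. Then one anti-canonical divisor is singular along infinitely many lines, so it is non-reduced. This contradicts $\operatorname{Pic}X=\mathbb ZK_X$.

Thus some $C_L$ has a node, and $D_L$ is maximal by Corollary \ref{node}.
\end{proof}

\section{Sextic double solid and complete intersections}\label{s:low}

Let $X$ be general in one of the families $1.1$--$1.4$, so that $2\leq g\leq5$. For $g=2$, it is a double cover of $\pp^3$ branched in a smooth sextic $\Delta$. For $g=3,4,5$, it is a complete intersection in $\pp^{g+1}$ of type $(4)$, $(2,3)$ or $(2,2,2)$.

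\begin{proposition}\label{one}
Every $S\in|-K_X|$ has at worst du Val singularities. Consequently, $(X,S)$ is plt and $\coreg_1(X)=2$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by inversion of adjunction.

Let $Z$ be a smooth complete intersection of hypersurfaces of degrees at least $2$. The pairs $(P,H)$, where $H$ is a hyperplane tangent to $Z$ at $P$, form the projectivization of the ample bundle $N_Z(-1)$. The map $(P,H)\mapsto H$ is given by the tautological class, so it is finite. Applying this to $\Delta$ or to $X$, we see that $S$ has isolated singularities.

For $g=2$, a singular point of $S$ has the equation $w^2=\varphi(y,z)$, where $\varphi$ is the restriction of the sextic to a tangent plane. The vanishing of $\varphi_2$ imposes $3>\dim\Delta$ conditions on the sextic. So it does not occur for general $\Delta$, and Lemma \ref{ade}(1) applies.

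For $g\geq3$, the pairs $(P,H)$ on $X$ depend on $g$ parameters. All flags $P\in T\subset H$ with $\dim T=3$ are projectively equivalent. Fix one, and consider the equations of the threefolds with $T_PX=T$. It suffices to show that those for which $S=X\cap H$ is not du Val at $P$ have codimension greater than $g$. Let $f(x,y,z)$ be a local equation of $S$ at $P$.

\smallskip\noindent\emph{Case $g=3$ or $4$.}
Among all pairs $(f_2,f_3)$, those not covered by Lemma \ref{ade}(1),(2) have codimension $5$. Indeed, $f_2=0$ is $6$ conditions. Rank $1$ is $3$ conditions, and being a cube is $2$ conditions on a binary cubic.

Put $M=H$ if $g=3$. If $g=4$, let $M$ be the intersection of $H$ with the quadric, which we may assume to be a smooth quadric. Suppose that $M$ is smooth at $P$. Then $f$ is the restriction to $M$ of the quartic or the cubic. So $(f_2,f_3)$ is a surjective affine function of the higher coefficients of that equation, and we get codimension $5>g$.

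If $M$ is singular at $P$, it is a quadric cone of rank $4$. Then $f_2$ is the restriction of a form of rank $4$ to a hyperplane, so it has rank at least $2$.

\smallskip\noindent\emph{Case $g=5$.}
In affine coordinates, $X$ is given by $t_i=q_i(x,y,z,t_1,t_2,t_3)$, $i=1,2,3$, where the $q_i$ are quadratic forms, and $H=\{t_3=0\}$. On $H$, the first two equations give $t_i=a_i(x,y,z)+\cdots$, with arbitrary quadratic forms $a_1,a_2$. Write $q_3|_H=f_2+l_1t_1+l_2t_2+c(t_1,t_2)$, where the $l_i$ are linear in $x,y,z$. Then
\[
f_3=l_1a_1+l_2a_2,\qquad f_4=c(a_1,a_2)+(\text{terms independent of }c).
\]
We need $6$ conditions. The equality $f_2=0$ gives $6$, and rank $1$ gives $3$. So we fix $f_2=x^2$ and look for $3$ more. By Lemma \ref{ade}(2), we may assume that $f_3(0,y,z)$ is a cube.

Suppose that this cube is zero. If both $l_i$ vanish on $x=0$, we have $4$ conditions. If, say, $l_1$ does not, then $a_1|_{x=0}$ is determined by the other data, which is $3$ conditions.

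Suppose that the cube is non-zero. Its root depends on one parameter, so it is enough to find $4$ conditions when the root is $y=0$. Write the vectors $(l_1,l_2)$ and $(a_1,a_2)$ at the point $(0,y,1)$ as $l^0+l^1y$ and $a^0+a^1y+a^2y^2$. Their scalar product is a non-zero multiple of $y^3$.
\begin{itemize}
\item If $l^0=0$, then $l^1\neq0$ and $l^1\cdot a^0=l^1\cdot a^1=0$. This is $4$ conditions in total.
\item If $l^0\neq0$, the coefficients of $1,y,y^2$ impose one condition on each of $a^0,a^1,a^2$. The equality $a^0=0$ would be a fourth. If $a^0\neq0$, the equality $\gamma^2=4\delta$ required by Lemma \ref{ade}(3) prescribes $c(a^0)$, which is a fourth condition.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{lower}
If $g=2$ or $3$, then $(X,\frac12D)$ is plt for every $D\in|-2K_X|$. Consequently, $\coreg(X)\geq1$.
\end{proposition}

\begin{proof}
The second assertion follows from the first and Theorem \ref{two}.

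Log discrepancies are affine functions of the boundary, so the average of two plt boundaries is plt. By Proposition \ref{one}, this settles the case when $D$ is a sum of two anti-canonical divisors. Since $\operatorname{Pic}X=\mathbb ZK_X$, we may now assume that $D$ is prime. It is given by an irreducible quadric $G$ in $\pp^3$ or $\pp^4$.

For $g=2$ we argue as in \cite{ALP23}. The pairs $(\pp^3,\Delta)$ and $(\pp^3,G)$ are plt, so $(\pp^3,\frac12\Delta+\frac12G)$ is klt. Its pullback $(X,\frac12D)$ is klt by \cite[5.20]{KM98}.

Let $g=3$. By Corollary \ref{half}, only points $P$ where $D$ has multiplicity at least $3$ matter. Write $X$ near $P$ as $t+F_2+F_3+F_4=0$, and let a bar denote restriction to $t=0$. The multiplicity condition means that the equation of $G$ is $\lambda(t+F_2)+tl$, with $l$ linear. Here $\lambda\neq0$, since $G$ is irreducible.

The cubic term of the equation of $D$ on $X$ is therefore $-\lambda\bar F_3-\bar l\bar F_2$. If it is a cube, then $\bar F_3=m_1^3+m_2\bar F_2$ for some linear forms $m_1,m_2$. These depend on $6$ parameters, while ternary cubics depend on $10$. So this imposes at least $4>\dim X$ conditions, and happens at no point of a general quartic. Corollary \ref{half} completes the proof.
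\end{proof}

\section{Fano threefolds with $\rho\geq3$}\label{s:three}

Most of the divisors below are those of \cite{ALP23} or variants of them. By Corollary \ref{node}, we no longer need to study their singularities.

\begin{proposition}\label{rho3}
Every smooth Fano threefold with $\rho\geq3$ outside the family $10.1$ has a maximal divisor.
\end{proposition}

\begin{proof}
For the toric families $3.25$--$3.31$, $4.9$--$4.12$, $5.2$ and $5.3$, take the toric boundary. The other families fall into four groups. In the last three, $X$ is obtained by blow ups from a threefold $Y$, and we give a maximal divisor on $Y$ which passes to $X$ as in Section \ref{s:prelim}.

\smallskip\noindent\emph{Case 1: sums of free classes.}
Suppose that $-K_X\sim A_1+A_2+A_3$, where the $|A_i|$ are free and $A_1A_2A_3>0$. By Bertini's theorem, the sum of general members is maximal. Such a decomposition, with $A_1A_2A_3=2$, exists in the following families.
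\begin{itemize}
\item $3.1$, $3.3$, $3.17$, $4.1$. Here $X$ is a double cover of $(\pp^1)^3$, or a divisor in $\pp^1\times\pp^1\times\pp^2$ or in $(\pp^1)^4$. The classes $A_1,A_2$ are the fibers over the first two factors, and $A_3$ comes from the remaining factors.
\item $3.4$, $3.8$. Here $X$ is a double cover of $\mathbb F_1\times\pp^1$, or a divisor in $\mathbb F_1\times\pp^2$. The classes $A_1,A_2$ come from the two contractions of $\mathbb F_1$, and $A_3$ from the second factor.
\item $3.7$. Here $X$ is the blow up of the flag threefold along the base curve of a pencil of bidegree $(1,1)$. The classes $A_1,A_2$ come from the two projections, and $A_3$ is the pencil.
\end{itemize}
In the family $3.2$, we have $X\in|2\xi+F_2|$ on the bundle $\pp(\oo(1,1)\oplus\oo^2)$ over $\pp^1\times\pp^1$. Here $\xi$ is the tautological class, and $F_1,F_2$ come from the rulings. The class $-K_X-F_1=\xi|_X$ is nef, and its cube is $5$. So Lemma \ref{free} applies.

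\smallskip\noindent\emph{Case 2: $Y=\pp^3$ or $Q$.}
Let $G\subset Y$ be a smooth quadric surface, $H\neq G$ any hyperplane section, and $H'$ a general one. The conic $H|_G$ is reduced, so $(H+H')|_G$ has a node, and $G+H+H'$ is maximal.
\begin{itemize}
\item $3.6$, $3.12$, $3.18$. The centers in $\pp^3$ are a line and a curve $\Gamma$, which is an elliptic quartic, a twisted cubic or a conic. Take $G\supset\Gamma$, and $H$ through the line.
\item $3.11$, $3.16$, $3.23$. One blows up a point on such a curve $\Gamma$, and then the strict transform of $\Gamma$. Take $G\supset\Gamma$, and $H$ through the point.
\item $4.6$. The centers are three skew lines in $\pp^3$. Take $G$ through them.
\item $3.10$, $3.15$, $3.20$. The centers are two disjoint curves on $Q$, each a line or a conic. Take $G$ through one and $H$ through the other.
\item $3.19$, $4.4$, $5.1$. For a smooth conic $\Gamma\subset Q$, one blows up two points of $\Gamma$; or two points and then $\Gamma$; or $\Gamma$ and then three exceptional fibers. Take $G\cap H=\Gamma$. In the last family the exceptional divisor over $\Gamma$ enters the boundary, so the boundary contains the three fibers.
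\end{itemize}

\smallskip\noindent\emph{Case 3: $\pi\colon Y\to Z$ is a $\pp^1$-bundle with disjoint sections $Z_0$ and $Z_\infty$.}
If $C\in|-K_Z|$ has a node, then $Z_0+Z_\infty+\pi^*C$ is maximal.
\begin{itemize}
\item $6.1$, $7.1$, $8.1$, $9.1$. Here $X=Y=\pp^1\times Z$, and $C$ comes from Lemma \ref{dp}.
\item $3.9$, $3.14$, $4.2$. Here $Z$ is $\pp^2$ or $\pp^1\times\pp^1$, and the center is a curve in $Z_\infty$.
\item $3.5$, $3.21$, $3.22$, $4.5$. Here $Y=\pp^1\times\pp^2$, and the centers are curves that project into a reduced conic. Let $C$ be this conic plus a general line.
\item $4.3$, $4.8$, $4.13$. Here $Y=(\pp^1)^3$, and the center projects onto a smooth curve of bidegree $(1,1)$ in $Z=\pp^1\times\pp^1$. Let $C$ be this curve plus a general one of the same bidegree.
\end{itemize}

\smallskip\noindent\emph{Case 4: $Y$ is the flag threefold, with projections $\pi_1,\pi_2$ to $\pp^2$.}
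In the families $3.13$, $3.24$ and $4.7$, the centers are curves which $\pi_1$ maps into a reduced conic $C$. For general lines $l_1,l_2$, the surfaces $\pi_1^*C$, $\pi_2^*l_1$ and $\pi_2^*l_2$ meet transversally in two points. So their sum is maximal.
\end{proof}

\section{The table}\label{s:table}

A Fano threefold with a maximal divisor has coregularity $0$. The table below covers all $105$ families and completes the proof of Theorem \ref{main}.

\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Families&Members&Result&Proof\\\hline
$1.1$, $1.2$&general&$\coreg\geq1$&Proposition \ref{lower}\\
$1.3$, $1.4$&general&$\coreg_1=2$&Proposition \ref{one}\\
$1.5$&general&$\coreg\leq1$&Proposition \ref{middle}\\
$1.6$, $1.7$&general&$\coreg=0$&Proposition \ref{middle}\\
$1.8$--$1.10$&all&$\coreg=0$&Lemma \ref{high}\\
$1.11$, $2.1$, $10.1$&general&$\coreg=0$&Lemma \ref{deg1}\\
$1.12$--$1.17$, $2.2$--$2.36$&all&$\coreg=0$&Proposition \ref{rho2}\\
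$3\leq\rho\leq9$&all&$\coreg=0$&Proposition \ref{rho3}\\\hline
\end{tabular}
\end{center}

\end{document}
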